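\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\m}{\mathsf m}
\newcommand{\iv}{\mathsf i}
\newcommand{\core}{\mathsf c}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\dt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}
\title[Foliated groupoids and symplectic doubles]{Foliated groupoids and the integration problem for Poisson groupoids}
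\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Weinstein proved that every Poisson Lie group is a side of a symplectic double groupoid. We show that this fails for Poisson groupoids, even when the Poisson groupoid and its dual are both integrable as Poisson manifolds. The counterexample is explicit, regular and self-dual. It is built from a multiplicative foliation, and it is detected by a new obstruction. In the other direction, we use the flat partial connection of a multiplicative foliation to prove that every foliated groupoid integrates to a double Lie groupoid, with no completeness assumption.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper deals with the last step in the Lie theory of Poisson groupoids: the passage from a Poisson groupoid to a symplectic double groupoid.

A symplectic double groupoid is a manifold with a symplectic form and two compatible structures of symplectic groupoid. Its two sides are Poisson groupoids in duality \cite{We88,Ma99}, and these have a Lie bialgebroid $(A,A^*)$ as their infinitesimal counterpart \cite{MaXu94}. By \cite{MaXu00}, a Lie bialgebroid integrates to a Poisson groupoid as soon as $A$ is integrable. The problem of going on from there to a symplectic double groupoid originates in \cite{We88}. It has received renewed attention through generalized K\"ahler geometry \cite{AlGuJi24}.

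Suppose first that the base is a point, so that the sides are dual Poisson Lie groups $G$ and $G^*$, which we take simply connected. Lu and Weinstein \cite{LuWe89} showed that the quadruples $(g,u,u',g')$ with $gu=u'g'$ in the double Lie group form a symplectic double groupoid. No hypothesis is needed. In particular, the dressing vector fields do not have to be complete.

Over a general base some hypotheses are unavoidable, since each side of a symplectic double groupoid is the base of a symplectic groupoid. The question is whether these evident conditions suffice.

\medskip
\noindent\textbf{Problem.} \emph{Let $(A,A^*)$ be a Lie bialgebroid with $A$ and $A^*$ integrable. Assume that the two source simply connected Poisson groupoids are integrable as Poisson manifolds. Does $(A,A^*)$ come from a symplectic double groupoid?}
\medskip

Positive answers are known under further assumptions. Stefanini \cite{St07} integrates Poisson groupoids, and $\LA$-groupoids more generally, under lifting conditions for paths and homotopies. \'Alvarez \cite{Al24} extends the Lu--Weinstein construction to Lie bialgebroids whose Courant algebroid is transitive and has an integrable Atiyah algebroid. To our knowledge, no obstruction has been found beyond the conditions in the Problem. We find one, and show that \emph{the answer to the Problem is no}.

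\medskip

We approach the question through \textbf{multiplicative foliations}, that is, involutive subbundles $F_G\subseteq TG$ which are subgroupoids of $TG\rr TM$. These are the $\LA$-groupoids with injective anchor. Jotz and Ortiz \cite{JoOr11}, and earlier Hawkins \cite{Ha08}, describe them by a foliation $F_M$ of the base, a subalgebroid $F_\core\subseteq A$ and a flat partial $F_M$-connection on $A/F_\core$. The invariant vector fields of parallel sections descend to the local leaf spaces of $F_G$. We use this to multiply germs of maps between local leaf spaces, and so to integrate every multiplicative foliation to a double Lie groupoid.

It follows that the symplectic foliation of a Poisson groupoid, when it is multiplicative, can always be integrated. An obstruction has to involve the symplectic areas. We obtain one from loops of composable pairs $(g_1,g_2)$ for which $g_1$, $g_2$ and $g_1g_2$ each bound a disc in a leaf. If the foliation is incomplete, the three discs need not fit together, and their areas need not add up. This can happen even when no leaf contains an essential sphere.

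\vspace*{0.5cm}
\paragraph{\textbf{Remark}}
Several ingredients are borrowed. Stefanini \cite{St07} identified the failure of integration to commute with fibre products as the basic difficulty. Building groupoids out of germs is standard in foliation theory, see for instance \cite{De01}. The cocycle in our example is Arnold's relation \cite{Ar69}, and its period is the classical monodromy of the dilogarithm \cite{Bl81,GeMa82}. Periods that tend to zero with a parameter are a familiar source of non-integrable Poisson manifolds \cite{CrFe04}.

\vspace*{0.5cm}
\paragraph{\textbf{Structure of the paper and main results}}
Section \ref{background} fixes our conventions and states the results of \cite{JoOr11} that we need. Section \ref{foliated} contains the positive result.

\vspace*{0.5cm}
\noindent{\bf Theorem 1} {\it
For every foliated groupoid $(G\rr M,F_G)$, there is a double Lie groupoid with sides $G$ and the monodromy groupoid of $F_M$ whose $\LA$-groupoid is $F_G\rr F_M$.}
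\vspace*{0.5cm}

In Section \ref{obstruction} we consider an $\LA$-groupoid $\Omega$ which is integrable as a Lie algebroid, and its source simply connected integration $\Sigma(\Omega)$. We call the class of an $\Omega$-path $a_1$ \textbf{Brunnian} if, for some $\Omega$-path $a_2$, both $a_2$ and the pointwise product $a_1\star a_2$ are null-homotopic.

\vspace*{0.5cm}
\noindent{\bf Theorem 2} {\it
If $\Omega$ integrates to a double Lie groupoid, then no unit of $\Sigma(\Omega)$ is a limit of Brunnian classes that are not units.}
\vspace*{0.5cm}

Section \ref{counterexample} solves the Problem.

\vspace*{0.5cm}
\noindent{\bf Theorem 3} {\it
There is a Poisson groupoid $P\rr N$, with $\dim P=17$ and $\dim N=9$, such that:
\begin{enumerate}
\item $P$ is Hausdorff and has contractible source fibres;
\item the Poisson structure is regular, its symplectic foliation is multiplicative, and the Poisson manifold $P$ integrates to a Hausdorff symplectic groupoid;
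\item the Lie bialgebroid $(A,A^*)$ of $P$ is isomorphic to $(A^*,A)$, so that the dual Poisson groupoid exists and satisfies \emph{(1)} and \emph{(2)};
\item no symplectic double groupoid has a side with Lie bialgebroid $(A,A^*)$.
\end{enumerate}}
\vspace*{0.5cm}

In (4), the double groupoid and its sides may be non-Hausdorff, their source fibres may be disconnected, and the double source map need not be surjective. The last section compares the example with the known positive results.

\vspace*{0.5cm}
\paragraph{\textbf{Notation}}
Manifolds are smooth and second countable, unless stated otherwise. The source, target, unit, inversion and multiplication of a groupoid $G\rr M$ are $\s$, $\tg$, $\epsilon$, $\iv$ and $\m$. We also write $1_m=\epsilon(m)$, and $G_{(2)}$ is the set of composable pairs. The Lie algebroid of $G$ is $A=\ker T\s|_M$. For a local section $a$ of $A$, we denote by $a^r$ its right invariant extension and put $a^l:=\iv_*a^r$. The monodromy groupoid of a foliation $F$ is $\Mon(F)$.

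\vspace*{0.5cm}

\section{Background}\label{background}
\subsection{Double Lie groupoids}
A \textbf{double Lie groupoid} is a square of Lie groupoids
\[
\xymatrix{
D\ar@<.5ex>[r]\ar@<-.5ex>[r]\ar@<.5ex>[d]\ar@<-.5ex>[d]&H\ar@<.5ex>[d]\ar@<-.5ex>[d]\\
G\ar@<.5ex>[r]\ar@<-.5ex>[r]&M
}
\]
with two properties. First, the structure maps of the \textbf{horizontal} groupoid $D\rr H$ are morphisms for the \textbf{vertical} structure $D\rr G$, covering the structure maps of $G\rr M$. Second, the double source map $D\to G\times_MH$ is a submersion. Only $M$ is required to be Hausdorff. The definition in \cite{Ma92} asks in addition that the double source map be surjective. We do not, since this would exclude the Lu--Weinstein doubles of incomplete Poisson Lie groups.

We write $\star$ for the horizontal product and $1_g$ for the vertical unit at $g\in G$. Since the double source map is a submersion, $D\times_HD\rr G_{(2)}$ is a Lie groupoid. Let $\Omega(D)\to G$ be the Lie algebroid of $D\rr G$. Differentiating the horizontal structure makes $\Omega(D)$ a groupoid over the Lie algebroid of $H$, whose product we also denote by $\star$. All its structure maps are Lie algebroid morphisms, so that it is an \textbf{$\LA$-groupoid} \cite{Ma92}. We say that $D$ \textbf{integrates} $\Omega(D)$.

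\subsection{Algebroid paths}
Let $\Omega\to G$ be a Lie algebroid. An \textbf{$\Omega$-path} is a path $a\colon[0,1]\to\Omega$ whose image under the anchor is the velocity of its base path $\gamma$.

Suppose that $\Omega$ is the Lie algebroid of $D\rr G$. Then there is a unique path $d$ in a source fibre of $D$ which starts at $1_{\gamma(0)}$, has target $\gamma$, and has right translated derivative $a$. We call it the \textbf{integral} of $a$. No Hausdorff assumption is needed for this: local solutions can be multiplied together, and two solutions differ by a path with zero derivative. Morphisms of Lie groupoids send integrals to integrals.

If $G$ is Hausdorff and $\Omega$ is integrable, we write $\Sigma(\Omega)$ for the source simply connected integration. The \textbf{class} $[a]\in\Sigma(\Omega)$ is the endpoint of the integral of $a$, and $a$ is \textbf{null-homotopic} if $[a]$ is a unit \cite{CrFe03}. Every Lie algebroid morphism from $\Omega$ to the Lie algebroid of a Lie groupoid integrates to $\Sigma(\Omega)$ \cite{MaXu00,MoMr02}.

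\subsection{Poisson groupoids}\label{poisson}
For a Poisson manifold $(P,\pi)$, the cotangent algebroid is given by $\pi^\sharp(dF)=\{F,\cdot\}$ and $[dF,dF']=d\{F,F'\}$. If it is integrable, then $\Sigma(T^*P)$ is a symplectic groupoid \cite{MaXu00}.

A Lie groupoid $P\rr N$ with a Poisson structure is a \textbf{Poisson groupoid} if the graph of its multiplication is coisotropic in $P\times P\times\overline P$. The conormal bundle $A^*$ of $N$ is then a subalgebroid of $T^*P$, and $(A,A^*)$ is the Lie bialgebroid of $P$. If $P$ is source simply connected, then $\pi$ is determined by $(A,A^*)$ \cite{MaXu00}.

The cotangent bundle is an $\LA$-groupoid $T^*P\rr A^*$. Covectors at $g_1$, $g_2$ and $g_1g_2$ satisfy $\alpha_1\star\alpha_2=\alpha$ if and only if
\begin{equation}\label{cotangent}
\alpha\bigl(T\m(w_1,w_2)\bigr)=\alpha_1(w_1)+\alpha_2(w_2)\qquad\text{for all }(w_1,w_2)\in T_{(g_1,g_2)}P_{(2)}.
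\end{equation}

A \textbf{symplectic double groupoid} is a double Lie groupoid $D$ with a symplectic form for which both groupoid structures are symplectic. Let $\Gamma$ be the base of the vertical structure. Then $\Gamma$ is a Poisson groupoid, and
\begin{equation}\label{LA_of_double}
\Omega(D)\simeq T^*\Gamma\quad\text{as $\LA$-groupoids}
\end{equation}
\cite{Ma99}. Surjectivity of the double source map plays no role here. Indeed, the graph of $\star$ is a Lagrangian subgroupoid of $D\times D\times\overline D\rr\Gamma^3$ over the graph of the multiplication of $\Gamma$. Its Lie algebroid annihilates the tangent space of the latter graph. By a dimension count it is the whole conormal bundle, and this is \eqref{cotangent}.

\subsection{The connection of a multiplicative foliation}
A \textbf{foliated groupoid} is a Hausdorff Lie groupoid $G\rr M$ together with a multiplicative foliation $F_G$. Put $F_M=F_G\cap TM$ and $F_\core=F_G\cap A$. The next statement collects Lemma 3.3, Corollary 3.4, Proposition 3.5 and Theorem 3.6 of \cite{JoOr11}.

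\begin{theorem}\label{JO}
Let $(G\rr M,F_G)$ be a foliated groupoid.
\begin{enumerate}
\item $F_M$ and $F_\core$ are subbundles, $F_M$ is involutive, and $F_G|_M=F_M\oplus F_\core$.
\item $T\s$ and $T\tg$ map each fibre of $F_G$ onto a fibre of $F_M$. Moreover, $a^r(g)\in F_G$ if and only if $a(\tg(g))\in F_\core$.
\item There is a flat partial $F_M$-connection $\nabla$ on $A/F_\core$ for which the class of $a\in\Gamma(A)$ is parallel if and only if $[a^r,\Gamma(F_G)]\subseteq\Gamma(F_G)$.
\end{enumerate}
\end{theorem}

The data $(A,F_M,F_\core,\nabla)$ is the \textbf{IM-foliation} of $F_G$. Since $\nabla$ is flat, a parallel section over a foliation box is the same as a section over a transversal. In particular, there are local parallel frames.

\vspace*{0.5cm}

\section{Integration of foliated groupoids}\label{foliated}
We fix a foliated groupoid $(G\rr M,F_G)$ and put $H=\Mon(F_M)$. The goal of this section is the following theorem.

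\begin{theorem}\label{integration}
There is a double Lie groupoid $D$ with sides $G$ and $H$ such that $\Omega(D)$ is the $\LA$-groupoid $F_G\rr F_M$.
\end{theorem}

\subsection{Local leaf spaces}
Let $\bar G_g$ be the germ at $g$ of the local leaf space of $F_G$, and let $\bar M_m$ be the germ at $m$ of the local leaf space of $F_M$. The maps $\s,\tg,\epsilon,\iv$ respect the foliations, and so induce germs $\bar\s,\bar\tg,\bar\epsilon,\bar\iv$. The first two are submersions.

Let $\mathcal A_m$ be the space of germs at $m$ of parallel sections of $A/F_\core$. By Theorem \ref{JO}, each $a\in\mathcal A_{\tg(g)}$ defines a germ of vector field $\bar a^r$ on $\bar G_g$. Since inversion preserves $F_G$, each $b\in\mathcal A_{\s(g)}$ likewise defines a germ $\bar b^l$ on $\bar G_g$.

An arrow $h\in H$ from $m$ to $m'$ has a holonomy $\bar h\colon\bar M_m\to\bar M_{m'}$. Continuation of parallel sections along $h$ gives an isomorphism $h_*\colon\mathcal A_m\to\mathcal A_{m'}$ of modules over $\bar h$.

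\begin{lemma}\label{leaf_spaces}
\begin{enumerate}
\item The vector fields $\bar a^r$ span $\ker T\bar\s$.
\item Let $(g_1,g_2)\in G_{(2)}$ and $m=\s(g_1)$. The multiplication induces a germ of submersion
\[
\bar\m\colon\bar G_{g_1}\times_{\bar M_m}\bar G_{g_2}\to\bar G_{g_1g_2},
\]
and $\ker T\bar\m$ is spanned by the vector fields $(\bar a^l,\bar a^r)$ with $a\in\mathcal A_m$.
\item For $a\in\mathcal A_{\tg(g_1)}$ and $b\in\mathcal A_{\s(g_2)}$, the vector fields $(\bar a^r,0)$ and $(0,\bar b^l)$ are $\bar\m$-related to $\bar a^r$ and $\bar b^l$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{JO}(1), we have $\dim\bar G_g-\dim\bar M_m=\rk(A/F_\core)$. By Theorem \ref{JO}(2), a parallel frame gives that many independent vector fields $\bar a^r$. They lie in $\ker T\bar\s$, which proves (1).

The natural map from a neighbourhood of $(g_1,g_2)$ in $G_{(2)}$ to the fibre product has kernel $F_G\times_{F_M}F_G$. This kernel has rank $2\rk F_G-\rk F_M$, so the map is a submersion by a dimension count. The submersion $\m$ sends this kernel into $F_G$, and therefore descends to a submersion $\bar\m$. The kernel of $T\bar\m$ has rank $\rk(A/F_\core)$. It contains the vector fields $(\bar a^l,\bar a^r)$, because $(g_1k^{-1})(kg_2)=g_1g_2$. A parallel frame gives enough independent ones, which proves (2).

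Finally, (3) expresses the invariance of $a^r$ and $b^l$.
\end{proof}

\subsection{Squares}
\begin{definition}
A \textbf{square} is a tuple $d=(g',g;k,h;\varphi)$. Here $g,g'\in G$, the arrow $h\in H$ goes from $\s(g)$ to $\s(g')$, the arrow $k\in H$ goes from $\tg(g)$ to $\tg(g')$, and $\varphi\colon\bar G_g\to\bar G_{g'}$ is a germ of diffeomorphism such that
\begin{align}
\bar\tg\circ\varphi&=\bar k\circ\bar\tg,&\bar\s\circ\varphi&=\bar h\circ\bar\s,\label{S1}\\
\varphi_*\bar a^r&=\overline{(k_*a)}{}^r,&\varphi_*\bar b^l&=\overline{(h_*b)}{}^l\label{S2}
\end{align}
for all $a\in\mathcal A_{\tg(g)}$ and $b\in\mathcal A_{\s(g)}$.
\end{definition}

Given \eqref{S1}, it suffices to check \eqref{S2} on parallel frames. Let $\widehat D$ be the set of squares. Composing $k$, $h$ and $\varphi$ makes it a groupoid over $G$, in which $d$ goes from $g$ to $g'$. This is the vertical structure.

\begin{lemma}\label{vertical}
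The groupoid $\widehat D\rr G$ is a Lie groupoid, possibly not second countable, with Lie algebroid $F_G$. The map $d\mapsto(g,h)$ is a submersion to $G\times_MH$.
\end{lemma}

\begin{proof}
Fix a square $d$. Choose foliation boxes $U\ni g$ and $U'\ni g'$ and a representative of $\varphi$ between their leaf spaces. We take the boxes so small that \eqref{S1} holds everywhere, and so does \eqref{S2} for fixed parallel frames and their continuations along $k$ and $h$. The set
\begin{equation}\label{chart}
\{(x',x)\in U'\times U\mid \bar x'=\varphi(\bar x)\}
\end{equation}
is a manifold of dimension $\dim G+\rk F_G$. By \eqref{S1}, the pairs $(\tg(x'),\tg(x))$ and $(\s(x'),\s(x))$ lie in the standard charts of $H$ around $k$ and $h$. These two arrows, together with the germ of $\varphi$ at $\bar x$, make $(x',x)$ a square.

If two such charts have a square in common, they agree near it, since the germs $\varphi$ and the arrows $k,h$ agree. Hence they form an atlas. In these charts the vertical structure maps are those of the pair groupoid of $G$, and the source and target are submersions. Near a unit, \eqref{chart} is the set of pairs of points in the same plaque. The Lie algebroid is therefore $F_G$.

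In the chart \eqref{chart}, the map $d\mapsto(g,h)$ reads $(x',x)\mapsto(x,\s(x'))$. It is a submersion because $\s$ maps plaques of $F_G$ submersively to plaques of $F_M$.
\end{proof}

Subdividing a path $\gamma$ in a leaf of $F_G$, we see that its holonomy defines a square
\[
(\gamma(1),\gamma(0);[\tg\circ\gamma],[\s\circ\gamma];\operatorname{hol}_\gamma).
\]
This gives a local diffeomorphism $\Mon(F_G)\to\widehat D$. In particular, $h\in H$ is represented by a path in a leaf of $F_M\subseteq F_G$, and so defines a square $e_h$. Its germ $\varphi_h$ satisfies
\begin{equation}\label{unit}
\varphi_h\circ\bar\epsilon=\bar\epsilon\circ\bar h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{integration}]
We define a groupoid structure $\widehat D\rr H$ in which $d$ has source $h$ and target $k$.

Let $d_1=(g_1',g_1;k,j;\varphi_1)$ and $d_2=(g_2',g_2;j,h;\varphi_2)$ be squares. By \eqref{S1}, the germ $\varphi_1\times\varphi_2$ restricts to a diffeomorphism between the two fibre products in Lemma \ref{leaf_spaces}(2). By \eqref{S2}, it sends $(\bar a^l,\bar a^r)$ to the vector field of the same form given by $j_*a$. Hence it preserves $\ker T\bar\m$, and there is a unique germ of diffeomorphism $\varphi$ with
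\begin{equation}\label{product}
\varphi\circ\bar\m=\bar\m\circ(\varphi_1\times\varphi_2).
\end{equation}
This germ satisfies \eqref{S1} for $k$ and $h$, and it satisfies \eqref{S2} by Lemma \ref{leaf_spaces}(3). We put
\[
d_1\star d_2=(g_1'g_2',g_1g_2;k,h;\varphi).
\]
Associativity and the interchange law with the vertical product follow from the uniqueness in \eqref{product}.

Evaluating \eqref{product} at $(\bar\epsilon\,\bar\tg(x),x)$ and using \eqref{unit}, we get $e_k\star d=d$. In the same way $d\star e_h=d$. The tuple
\[
d^\dagger=(g'^{-1},g^{-1};h,k;\bar\iv\circ\varphi\circ\bar\iv)
\]
is a square, because $\iv$ exchanges $a^r$ and $a^l$. Let $\psi$ be the germ of $d\star d^\dagger$. Evaluating \eqref{product} at $(x,\bar\iv(x))$ gives $\psi\circ\bar\epsilon=\bar\epsilon\circ\bar k$, so $\psi$ and $\varphi_k$ agree on the image of $\bar\epsilon$. They also act in the same way on the vector fields $\bar a^r$. By Lemma \ref{leaf_spaces}(1), the flows of these vector fields, started on the image of $\bar\epsilon$, fill a neighbourhood. Hence $\psi=\varphi_k$ and $d\star d^\dagger=e_k$. Exchanging $d$ and $d^\dagger$ gives $d^\dagger\star d=e_h$.

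The identity \eqref{product} holds on a neighbourhood for suitable representatives. In the charts \eqref{chart}, the horizontal structure maps are therefore given by applying those of $G$ to $x'$ and to $x$. They are smooth, and their derivatives give the groupoid structure of $F_G\subseteq TG$. By Lemma \ref{vertical}, $\widehat D$ has all the required properties except second countability.

Let $D_0\subseteq\widehat D$ be the image of $\Mon(F_G)$. It is open and second countable, it contains the units of both structures, and it is stable under both inversions. Let $D_{n+1}$ be the union of $D_n$ and of all vertical and horizontal products of two elements of $D_n$. Both multiplications are submersions, and hence open maps. By induction, every $D_n$ is open, second countable and stable under both inversions. Then $D=\bigcup_nD_n$ is the desired double Lie groupoid.
\end{proof}

\vspace*{0.5cm}

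\section{An obstruction to integrability}\label{obstruction}
Let $\Omega$ be an $\LA$-groupoid over a Hausdorff Lie groupoid $G\rr M$, and assume that the Lie algebroid $\Omega\to G$ is integrable. The anchor $\Omega\to TG$ is a groupoid morphism. Hence, if two $\Omega$-paths $a_1$ and $a_2$ are composable at all times, then $a_1\star a_2$ is an $\Omega$-path.

\begin{definition}
An element of $\Sigma(\Omega)$ is \textbf{Brunnian} if it is the class of an $\Omega$-path $a_1$ for which there is an $\Omega$-path $a_2$, composable with $a_1$ at all times, such that $a_2$ and $a_1\star a_2$ are null-homotopic.
\end{definition}

We prove Theorem 2 in a form that allows the side $G$ to be changed.

\begin{theorem}\label{necessary}
Assume that there are a double Lie groupoid $D$ and a morphism of $\LA$-groupoids $\Phi\colon\Omega\to\Omega(D)$ which is a local diffeomorphism. Then every unit of $\Sigma(\Omega)$ has a neighbourhood in which all Brunnian elements are units.
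\end{theorem}

\begin{proof}
Let $D\rr G'$ be the vertical groupoid, and let $\psi\colon G\to G'$ be the base map of $\Phi$. The pullback of $D\rr G'$ along the local diffeomorphism $\psi$ is a Lie groupoid over $G$ with Lie algebroid $\Omega$. Hence $\Phi$ integrates to a morphism $\Psi\colon\Sigma(\Omega)\to D$. It sends $[a]$ to the endpoint of the integral of $\Phi\circ a$, and it is a local diffeomorphism at the units.

We show that $\Psi$ sends Brunnian elements to vertical units. Let $a_1,a_2$ be as in the definition, and let $d_1,d_2$ be the integrals of $\Phi\circ a_1$ and $\Phi\circ a_2$. They start at vertical units $1_{g_1}$ and $1_{g_2}$. The horizontal source of $d_1$ and the horizontal target of $d_2$ are integrals of the same algebroid path, so they are equal. Thus $(d_1,d_2)$ is a path in $D\times_HD$. Since $\star$ is a morphism of vertical groupoids, $d_1\star d_2$ is the integral of $\Phi\circ(a_1\star a_2)$. As $a_2$ and $a_1\star a_2$ are null-homotopic, we find
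\[
d_1(1)\star1_{g_2}=d_1(1)\star d_2(1)=1_{g_1g_2}=1_{g_1}\star1_{g_2}.
\]
Cancelling in the horizontal groupoid gives $\Psi([a_1])=d_1(1)=1_{g_1}$.

Now let $O$ be an open neighbourhood of a unit on which $\Psi$ is injective. Shrinking $O$, we may assume that it contains $1_{\s(\sigma)}$ whenever it contains $\sigma$. If $\sigma\in O$ is Brunnian, then $\Psi(\sigma)=\Psi(1_{\s(\sigma)})$, and so $\sigma$ is a unit.
\end{proof}

\vspace*{0.5cm}

\section{A Poisson groupoid without a symplectic double}\label{counterexample}
\subsection{A foliated groupoid and a cocycle}
Let $V=\C^2$ and $\dt pq=p_1q_2-p_2q_1$. We regard $V$ as a real vector space, and $V^*$ is its real dual. We will use the Pl\"ucker identity
\begin{equation}\label{plucker}
\dt ab\dt cd-\dt ac\dt bd+\dt ad\dt bc=0.
\end{equation}
Put
\begin{align*}
M&=\{(p,q)\in V^2\mid\dt pq\neq0\},\\
G&=\{(p',p,q,u)\in V^3\times\C\mid\dt pq\neq0,\ \dt{p'}q=e^u\dt pq\}.
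\end{align*}
Then $G$ is a Hausdorff Lie groupoid over $M$ with source $(p,q)$, target $(p',q)$ and product
\[
(p'',p',q,u')(p',p,q,u)=(p'',p,q,u'+u).
\]
Its source fibres are diffeomorphic to $\C^2$. The functions $(p',p,q)$ are local coordinates on $G$. We write $\partial^p_x$ and $\partial^q_v$ for the derivatives with respect to $p$ and $q$ in the directions $x,v\in V$.

The map $(p',p)$ is a submersion and a morphism to the pair groupoid of $V\setminus\{0\}$, so its kernel $F_G$ is a multiplicative foliation. In its IM-foliation, the Lie algebroid is $\ker dq$, we have $F_M=\ker dp$ and $F_\core=0$, and the parallel sections are those that are locally independent of $q$. The foliation is incomplete: in a leaf of $G$ the point $q$ must in general avoid two complex lines, and in a leaf of $G_{(2)}$ it must avoid three.

Let $d_q$ be the differential along $F_G$, and consider the closed leafwise $2$-form
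\[
\omega_{p',p}=\re\bigl(d_q\log\dt{p'}q\wedge d_q\log\dt pq\bigr).
\]
Explicitly,
\begin{equation}\label{omega}
\omega_{p',p}(v,w)=\re\frac{\dt{p'}p\dt vw}{\dt{p'}q\dt pq},\qquad v,w\in V.
\end{equation}
Applying \eqref{plucker} to $p'',p',p,q$, we see that $\omega$ is multiplicative:
\begin{equation}\label{cocycle}
\omega_{p'',p}=\omega_{p'',p'}+\omega_{p',p}.
\end{equation}

\subsection{The Poisson groupoid and its symplectic groupoid}
Consider the product groupoid
\[
P=G\times V^*\times\R\ \rr\ N=M\times\R.
\]
The coordinate $\xi\in V^*$ is added under multiplication, and the coordinate $\kappa\in\R$ is preserved by all arrows. The groupoid $P$ is Hausdorff, has contractible source fibres, and has dimension $17$ over a base of dimension $9$.

Write $\xi_v=\xi(v)$ for $v\in V$. Given $f\in C^\infty(\R)$, define a bivector field $\pi_f$ on $P$ by
\begin{equation}\label{bracket}
\{F,F'\}=0,\qquad\{\xi_v,F\}=\partial^q_vF,\qquad\{\xi_v,\xi_w\}=f(\kappa)\,\omega_{p',p}(v,w),
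\end{equation}
where $F$ and $F'$ are functions of $(p',p,q,\kappa)$. The components of
\[
y=(p',p,\kappa)\in W:=V\times V\times\R
\]
are Casimir functions.

\begin{proposition}\label{is_poisson}
For every $f$, the pair $(P,\pi_f)$ is a Poisson groupoid. It is regular, its symplectic foliation is multiplicative, and $\Sigma(T^*P)$ is a Hausdorff Lie groupoid.
\end{proposition}

\begin{proof}
Let $\widetilde P$ be the manifold of tuples $(p',p,q,U',U,\xi,\kappa)$ with $e^{U'}=\dt{p'}q$ and $e^U=\dt pq$. It is a $\Z$-covering of $P$ through $u=U'-U$. On $\widetilde P$, the leafwise $1$-form $\lambda=\re(U'\,d_qU)$ satisfies $d_q\lambda=\omega$. Put
\begin{equation}\label{darboux}
\tilde\xi_v=\xi_v-f(\kappa)\lambda(v).
\end{equation}
Then \eqref{bracket} gives $\{\tilde\xi_v,\tilde\xi_w\}=0$ and $\{\tilde\xi_v,F\}=\partial^q_vF$. Thus $(y,q,\tilde\xi)$ is a local diffeomorphism from $\widetilde P$ to $W\times T^*V$ which carries $\pi_f$ to the product of the zero Poisson structure with the canonical one. Hence $\pi_f$ is a regular Poisson structure. Its symplectic foliation is $\ker dy$. This is multiplicative, since $y$ is a submersion and a groupoid morphism.

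The graph of the multiplication in $P\times P\times\overline P$ is locally defined by equations between Casimir functions, together with
\[
q^{(1)}=q^{(2)}=q^{(3)},\qquad\Xi_v:=\xi^{(1)}_v+\xi^{(2)}_v-\xi^{(3)}_v=0,
\]
where the superscript indicates the factor. The brackets of $\Xi_v$ with $q^{(1)}-q^{(2)}$ and with $q^{(1)}-q^{(3)}$ vanish. The bracket $\{\Xi_v,\Xi_w\}$ vanishes on the graph by \eqref{cocycle}. So the graph is coisotropic.

The symplectic leaves of $\widetilde P$ are contractible. Indeed, if $\dt{p'}p\neq0$, then $(U',U,\xi)$ identifies the fibre over $y$ with $\C^2\times V^*$. If $p'$ is a complex multiple of $p$, then $U'-U$ is locally constant on the fibre, and each component is again diffeomorphic to $\C^2\times V^*$. The monodromy groupoid $\mathcal R$ of the symplectic foliation therefore injects into $\widetilde P\times\widetilde P$, and is Hausdorff.

The coframe $(dy,dq,d\tilde\xi)$ identifies the Lie algebroid $T^*\widetilde P$ with the product of the symplectic foliation and the abelian Lie algebra $W^*$. Consequently
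\begin{equation}\label{sigma}
\Sigma(T^*\widetilde P)=\mathcal R\times W^*.
\end{equation}
The group $\Z$ acts on this groupoid by automorphisms which cover its free and proper action on $\widetilde P$. The quotient is a Hausdorff Lie groupoid over $P$ with the same source fibres, so it is $\Sigma(T^*P)$.
\end{proof}

\subsection{The dual Poisson groupoid}
\begin{proposition}\label{selfdual}
Let $(A,A^*)$ be the Lie bialgebroid of $(P,\pi_f)$. There is an isomorphism $(A,A^*)\simeq(A^*,A)$ over the involution $(p,q,\kappa)\mapsto(q,p,\kappa)$ of $N$.
\end{proposition}

\begin{proof}
For $x\in V$ and $\eta\in V^*$, let $X_x$ and $Y_\eta$ be the sections of $A$ whose right invariant extensions are the translations of $p'$ by $x$ and of $\xi$ by $\eta$. These sections span $A$ and commute. The anchor sends $X_x$ to $\partial^p_x$ and $Y_\eta$ to $0$.

The conormal bundle $A^*$ is spanned by $E_v=d\xi_v$ and $Z_\eta=d(\eta(p'-p))$. The only nonzero pairings are
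\[
E_v(Y_\eta)=\eta(v),\qquad Z_\eta(X_x)=\eta(x).
\]
We also write $Y_\ell$ and $Z_\ell$ when $\ell$ is a $V^*$-valued function on $N$. By \eqref{bracket}, the anchor sends $E_v$ to $\partial^q_v$ and $Z_\eta$ to $0$. By \eqref{omega}, the only nonzero brackets between these sections are
\begin{equation}\label{EE}
[E_v,E_w]=Z_\ell,\qquad\ell(x)=f(\kappa)\re\frac{\dt xp\dt vw}{\dt pq^2}.
\end{equation}

Put $b(x,v)=f(\kappa)\re\bigl(\dt xv/\dt pq\bigr)$ and
\[
E'_v=E_v-Z_{b(\cdot,v)},\qquad X'_x=X_x+Y_{b(x,\cdot)}.
\]
This changes neither the anchors nor the pairings; in particular $E'_v(X'_x)=0$. From \eqref{plucker} we get
\begin{align*}
\partial^q_vb(x,w)-\partial^q_wb(x,v)&=f(\kappa)\re\frac{\dt xp\dt vw}{\dt pq^2},\\
\partial^p_xb(x',v)-\partial^p_{x'}b(x,v)&=f(\kappa)\re\frac{\dt vq\dt x{x'}}{\dt pq^2}.
\end{align*}
The first identity shows that $[E'_v,E'_w]=0$, so the sections $E'_v$ and $Z_\eta$ all commute. The second shows that $[X'_x,X'_{x'}]$ is given by \eqref{EE} with $Y$ in place of $Z$ and with $p$ and $q$ exchanged. The sections $Y_\eta$ still commute with each other and with the $X'_x$. Hence, after exchanging $p$ and $q$, the sections $(E',Z;X',Y)$ have the same anchors, brackets and pairings as $(X,Y;E,Z)$.
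\end{proof}

\subsection{Brunnian classes}
Let $\alpha$ and $\beta$ be loops in $\C\setminus\{0,1\}$, based at $1/2$, which go once around $0$ and $1$, respectively. Let $\zeta\colon[0,1]\to\C\setminus\{0,1\}$ be a smooth parametrization of the commutator $\alpha\beta\alpha^{-1}\beta^{-1}$. Put
\[
q(\tau)=(\zeta(\tau),1-\zeta(\tau)),\qquad p^0=(0,-1),\quad p^1=(1,0),\quad p^2=(1,-1).
\]
Along this loop,
\[
\dt{p^0}q=\zeta,\qquad\dt{p^1}q=1-\zeta,\qquad\dt{p^2}q=1.
\]
Choose continuous logarithms $U_0,U_1,U_2$ of these three functions. They are closed loops, because $\zeta$ is a commutator. For $i<j$ and $\kappa\in\R$, we obtain a loop
\[
\gamma_{ij}(\tau)=\bigl(p^i,p^j,q(\tau),U_i(\tau)-U_j(\tau),0,\kappa\bigr)
\]
in $P$, and $\gamma_{01}\gamma_{12}=\gamma_{02}$. Along $\gamma_{ij}$ consider the covectors
\[
a_{ij}(\tau)=d\xi_v+f(\kappa)\,\omega_{p^i,p^j}(v,dq),\qquad\text{where }v=\dot q(\tau).
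\]
By \eqref{bracket}, the anchor sends $a_{ij}(\tau)$ to $\partial^q_v=\dot\gamma_{ij}(\tau)$, so $a_{ij}$ is a $T^*P$-path.

\begin{proposition}\label{brunnian}
We have $a_{01}\star a_{12}=a_{02}$, and the paths $a_{12}$ and $a_{02}$ are null-homotopic. The class $[a_{01}]$ is the image in $\Sigma(T^*P)$ of an element
\[
\bigl(1,\,-4\pi^2f'(\kappa)\,d\kappa\bigr)\in\mathcal R\times W^*,
\]
where the unit $1$ is taken at a point that depends continuously on $\kappa$.
\end{proposition}

\begin{proof}
Two composable tangent vectors of $P$ and their product all have the same $q$-component, and the $\xi$-components add. The first claim therefore follows from \eqref{cotangent} and \eqref{cocycle}.

The logarithms $(U',U)=(U_i,U_j)$ lift $\gamma_{ij}$ to a closed loop in a symplectic leaf of $\widetilde P$. This loop represents a unit of $\mathcal R$, since the leaf is contractible. By \eqref{sigma}, the class of the lift of $a_{ij}$ is $(1,\int_0^1c(\tau)\,d\tau)$, where $c(\tau)\in W^*$ is the $dy$-component of $a_{ij}(\tau)$ in the coframe $(dy,dq,d\tilde\xi)$. Let $d_y$ be the differential in $y$ at fixed $q$. By \eqref{darboux}, we have $c=d_y\bigl(f(\kappa)\lambda(\dot q)\bigr)$. Hence
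\[
\int_0^1c(\tau)\,d\tau=d_y\bigl(f(\kappa)\,I(p',p)\bigr)\Big|_{(p',p)=(p^i,p^j)},\qquad I(p',p)=\re\oint U'\,dU.
\]
The last integral is taken over the fixed loop $q(\tau)$, for $(p',p)$ near $(p^i,p^j)$.

Let $\mu',\nu'$ be the periods of $dU'$ over the loops corresponding to $\alpha,\beta$, and let $\mu,\nu$ be those of $dU$. Adding up the four parts of the commutator, we get
\begin{align*}
\oint U'\,dU&=\int_\alpha U'\,dU+\int_\beta(U'+\mu')\,dU-\int_\alpha(U'+\nu')\,dU-\int_\beta U'\,dU\\
&=\mu'\nu-\nu'\mu.
\end{align*}
The four periods lie in $2\pi\sqrt{-1}\,\Z$, so $I$ is locally constant in $(p',p)$. The integral of $c$ is thus $f'(\kappa)\,I(p^i,p^j)\,d\kappa$. Since $U_2$ is constant, $I(p^0,p^2)=I(p^1,p^2)=0$. For $(p^0,p^1)$ we have $\mu'=\nu=2\pi\sqrt{-1}$ and $\nu'=\mu=0$, so that $I(p^0,p^1)=-4\pi^2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem 3]
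Take $f(\kappa)=\kappa^2/2$. Statements (1), (2) and (3) follow from the definition of $P$ and Propositions \ref{is_poisson} and \ref{selfdual}.

Suppose that a symplectic double groupoid $D$ has a side $\Gamma\rr N$ with Lie bialgebroid $(A,A^*)$. Since $P$ is source simply connected, the identity of $A$ integrates to a morphism $\psi\colon P\to\Gamma$, which is a local diffeomorphism. The pullback to $P$ of the Poisson structure of $\Gamma$ is multiplicative and induces the same Lie bialgebroid, so it equals $\pi_f$. Together with \eqref{LA_of_double}, this gives a morphism of $\LA$-groupoids
\[
T^*P\to T^*\Gamma\simeq\Omega(D),
\]
which is a local diffeomorphism. Hence Theorem \ref{necessary} applies to $T^*P$.

By Proposition \ref{brunnian}, the class $[a_{01}]$ is Brunnian for every $\kappa$. It is the image of $(1,-4\pi^2\kappa\,d\kappa)$. It is not a unit when $\kappa\neq0$, because only units of $\mathcal R\times W^*$ project to units. But it converges to a unit as $\kappa\to0$. This contradicts Theorem \ref{necessary}, and proves (4).
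\end{proof}

\vspace*{0.5cm}

\section{Further remarks}
\subsection{$\LA$-groupoids}
The symplectic form of $D$ was used only to obtain \eqref{LA_of_double}. Thus $T^*P$ is an $\LA$-groupoid which is integrable as a Lie algebroid, but which integrates to no double Lie groupoid. Its image under the anchor is a multiplicative foliation, and does integrate by Theorem 1. In particular, the injectivity of the anchor in Theorem 1 cannot be weakened to constant rank, even if the Lie algebroid is assumed to be integrable.

\subsection{Comparison with the transitive case}
In our example the anchors of $A$ and $A^*$ together span $\ker d\kappa$. The Courant algebroid $A\oplus A^*$ is therefore exact over each slice $M\times\{\kappa\}$, and each slice satisfies the hypotheses of \cite{Al24}. The failure in Theorem 3 comes from the variation in $\kappa$. So transitivity in \cite{Al24} cannot be replaced by regularity of the anchor, even in corank one.

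The proof of Theorem 3 works for every non-constant function $f$ that has a critical point: it suffices to let $\kappa$ tend to a boundary point of $\{f'\neq0\}$. It also works for the holomorphic Poisson groupoid obtained by taking $\xi$ and $\kappa$ complex, keeping $f(\kappa)=\kappa^2/2$, and omitting the real parts.

\subsection{What remains open}
Theorem 2 gives a necessary condition, and we do not claim that it is sufficient. A complete criterion for the existence of a symplectic double groupoid, in the spirit of \cite{CrFe03}, is still to be found. Theorem 3 shows that it cannot be expressed through the integrability of the two Poisson groupoids alone.

\begin{thebibliography}{99}

\bibitem{Al24}
D.~\'Alvarez, \emph{Transitive Courant algebroids and double symplectic groupoids}, Int. Math. Res. Not. IMRN (2024).

\bibitem{AlGuJi24}
D.~\'Alvarez, M.~Gualtieri, and Y.~Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, preprint, 2024.

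\bibitem{Ar69}
V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{Bl81}
S.~Bloch, \emph{The dilogarithm and extensions of Lie algebras}, Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math., vol. 854, Springer, 1981, pp.~1--23.

\bibitem{CrFe03}
M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{CrFe04}
M.~Crainic and R.~L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. \textbf{66} (2004), 71--137.

\bibitem{De01}
C.~Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. \textbf{58} (2001), 467--500.

\bibitem{GeMa82}
I.~M. Gelfand and R.~D. MacPherson, \emph{Geometry in Grassmannians and a generalization of the dilogarithm}, Adv. Math. \textbf{44} (1982), 279--312.

\bibitem{Ha08}
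E.~Hawkins, \emph{A groupoid approach to quantization}, J. Symplectic Geom. \textbf{6} (2008), 61--125.

\bibitem{JoOr11}
M.~Jotz and C.~Ortiz, \emph{Foliated groupoids and their infinitesimal data}, arXiv preprint, 2011. Published in revised form as \emph{Foliated groupoids and infinitesimal ideal systems}, Indag. Math. \textbf{25} (2014), 1019--1053. We use the numbering of the preprint.

\bibitem{LuWe89}
J.-H. Lu and A.~Weinstein, \emph{Groupo\"{\i}des symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 951--954.

\bibitem{Ma92}
K.~C.~H. Mackenzie, \emph{Double Lie algebroids and second-order geometry, I}, Adv. Math. \textbf{94} (1992), 180--239.

\bibitem{Ma99}
K.~C.~H. Mackenzie, \emph{On symplectic double groupoids and the duality of Poisson groupoids}, Internat. J. Math. \textbf{10} (1999), 435--456.

\bibitem{MaXu94}
K.~C.~H. Mackenzie and P.~Xu, \emph{Lie bialgebroids and Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.

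\bibitem{MaXu00}
K.~C.~H. Mackenzie and P.~Xu, \emph{Integration of Lie bialgebroids}, Topology \textbf{39} (2000), 445--467.

\bibitem{MoMr02}
I.~Moerdijk and J.~Mr\v{c}un, \emph{On integrability of infinitesimal actions}, Amer. J. Math. \textbf{124} (2002), 567--593.

\bibitem{St07}
L.~Stefanini, \emph{On the integration of $\LA$-groupoids and duality for Poisson groupoids}, Trav. Math. \textbf{17} (2007), 39--59.

\bibitem{We88}
A.~Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan \textbf{40} (1988), 705--727.

\end{thebibliography}

\end{document}
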